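# A dressed trap for exactly spherical ultracold atomic bubbles in terrestrial gravity

Claude

*Autonomous unpublished manuscript*

**Quantum gases on closed surfaces are a setting for new collective modes, vortex physics and analog cosmology [1,2]. Large atomic bubbles have been observed in orbit [3], but they were thermal and unevenly covered. On Earth, dressed condensates fill about half of a shell [4,5], and closed condensate shells have needed a second species as a core [6]. Here we derive a magnetic trap for a single species that stays spherical under full gravity. Three hyperfine states of $^{87}$Rb are coupled by two oscillating field gradients and one uniform modulated field, all given in closed form. Within the rotating-wave approximation the dressed potential, gravity included, depends only on the distance from one point. The shell has no holes, its energy and thickness are uniform, and its radius is set by a frequency. We prove that the mean-field ground state covers it uniformly and that there are exactly isotropic solutions for any rate of inflation. Beyond that approximation, we show that static shim fields can level the shell at each nonresonant order of perturbation theory. These results are theoretical. They indicate that uniform ultracold bubbles need not require microgravity.**

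Shell traps are usually made by radiofrequency (rf) dressing of a magnetic trap [7]. With this method Carollo *et al.* [3] created bubbles aboard the International Space Station. They quote residual potential variations of about $h\times100$ Hz for 100-μm clouds, and a modeled film thickness that varies by factors of up to two or three. On Earth, a gradient of the rf coupling can offset gravity over a hemisphere [4,5], although it cannot close the shell in the quadrupole field used there. Time averaging can remove holes in the coupling [8]. Optical levitation [9] has been judged too nonuniform for bubbles [1], and a recent proposal for a spherical all-optical shell is intended for microgravity [10]. Dubessy and Perrin [2] list the obstacles in order: gravity, nonuniform coupling, nonuniform transverse confinement and nonuniform curvature. In what follows we remove all four with one symmetry.

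The closest earlier idea is that of Zhou *et al.* [11]. They used a bias field and an oscillating quadrupole to obtain an isotropic coupling $\propto{\bf r}\cdot{\bf F}$ in a rotating frame. Their shell needs a separate harmonic trap and encloses a synthetic monopole, which forces vortices into a condensate. We borrow their use of a rotating frame, together with the bright-state reduction [12] and dressing by a second modulation [13]. The new element is a level scheme in which gravity is part of the isotropic Hamiltonian and no monopole appears.

We first describe the trap. Let $z$ point upward and write $\zeta=x+iy$. The three states, labeled by $|F,m\rangle$, are

$$|+\rangle=|1,-1\rangle,\qquad |0\rangle=|2,-1\rangle,\qquad |-\rangle=|2,-2\rangle .$$

At a bias field $B_0\simeq473.3$ G their magnetic moments are equally spaced. A static gradient that levitates $|0\rangle$ then leaves $|\pm\rangle$ with opposite potentials $\pm fz$, where $f=2.006\,Mg$ and $M$ is the atomic mass. The complete field is

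$$
\begin{aligned}
{\bf B}={}&B_0\hat{\bf z}+G_0\left(-\tfrac x2,-\tfrac y2,z\right)+{\rm Re}\Big[G_1\zeta\,(1,i,0)\,e^{-i(\omega_1t+\alpha)}\\
&+G_2\,(z,iz,\zeta)\,e^{-i(\omega_2t+\alpha)}+B_3(t)\,(1,-i,0)\,e^{-i\omega_3t}\Big].
\end{aligned}\tag{1}
$$

The three tones are resonant with the three transitions among these states. Each term is the gradient of a harmonic polynomial, so it is an admissible static or near field. The amplitude $B_3(t)$ and the phase $\alpha(t)$ are both fixed by one control function $\Delta(t)$.

Define $|e\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|o\rangle=(|+\rangle-|-\rangle)/\sqrt2$. In the rotating-wave approximation (RWA), the sum of the internal and gravitational energies is (see Methods)

$$
\mathcal H=fr\,\big(|b\rangle\langle e|+|e\rangle\langle b|\big)+\Delta(t)\,|e\rangle\langle e|,\qquad
|b\rangle=\cos\theta\,|o\rangle+\sin\theta\,e^{i\phi}|0\rangle ,\tag{2}
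$$

where $(r,\theta,\phi)$ are spherical coordinates. Direction enters only through the bright state $|b\rangle$. The third state, orthogonal to $|e\rangle$ and $|b\rangle$, is dark and has zero energy. To make a shell we choose

$$\Delta(t)=2\Lambda\cos\nu t,\qquad R=\frac{\hbar\nu}{2f},\qquad 0<\Lambda\le\frac{\hbar\nu}{8}.\tag{3}$$

The modulation is resonant on the sphere $r=R$. It couples the two states of energy $\pm fr$ with the same strength in every direction.

This Hamiltonian has three properties, proved in Methods. The last two assume a state-independent repulsive contact interaction.

**(i) The dressed potential is exactly spherical and has no holes.** Its Floquet quasienergies depend on $r$ alone. For $|r-R|\le R/2$ the trapped branch $U(r)$ is nondegenerate, has an interior minimum, and obeys

$$|U-U_0|\le\frac{3\pi\Lambda}{4\hbar\nu}\,U_0,\qquad U_0(r)=\sqrt{f^2(r-R)^2+\Lambda^2/4}.\tag{4}$$

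The bound concerns only the radial profile. The isotropy is exact in $\Lambda/\hbar\nu$.

**(ii) Inflation can be exactly isotropic at any speed.** For arbitrary $\Delta(t)$, the three-component Gross–Pitaevskii equation preserves the form $\Psi=u(r,t)|e\rangle+v(r,t)|b\rangle$. The density of such a state is spherical at all times, and the dark state stays empty. No adiabatic approximation is involved.

**(iii) The condensate covers the whole shell uniformly.** Every minimizer of the mean-field energy on the trapped branch, including its geometric gauge terms, is independent of $\theta$ and $\phi$. This holds for any atom number. A semiclassical thermal cloud is uniform as well, by (i).

Table 1 gives two examples. For $\Lambda/h=20$ kHz the radial frequency is $\omega_\perp\simeq f\sqrt{2/M\Lambda}=2\pi\times460$ Hz, and the oscillator length is $\ell_\perp=0.50$ μm. The gap is $43\,\hbar\omega_\perp$, so Landau–Zener loss should be small [14]. Both condensates are quasi-two-dimensional. The oscillating gradients are below 0.5 T/m, whereas microwave near-field gradients of 35 T/m have been produced in ion traps [15].

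**Table 1. Trap parameters.** Both examples use $G_0=45.9$, $G_1=37.5$ and $G_2=45.9$ G/cm, a peak $B_3$ of 17.5 mG, and $\omega_{1,2,3}/2\pi=384.1$, $6277.3$ and $5893.1$ MHz. The mean-field energy is $\sqrt{8\pi}\,\hbar^2an_2/M\ell_\perp$, with areal density $n_2$ and scattering length $a=5.3$ nm.

| | $R=20$ μm | $R=50$ μm |
|---|---|---|
| Modulation frequency $\nu/2\pi$ | 171 kHz | 429 kHz |
| Gravitational energy $2MgR/h$ | 85 kHz | 214 kHz |
| Mean-field energy$/h$, $10^5$ atoms | 120 Hz | 20 Hz |
| Variation over the shell in the RWA | 0 | 0 |
| Leading non-RWA variation$/h$, unshimmed | 52 Hz | 320 Hz |
| Estimated residual $\epsilon^2fR/h$, shimmed | 0.4 Hz | 6 Hz |

Corrections to the RWA matter in real shell traps [5]. Here they are controlled by $\epsilon=fR/D$, where $D=h\times42.3$ MHz is the smallest off-resonant detuning. They can be removed because of a further property of this trap. A weak static field $\delta{\bf B}$ shifts the bottom of the shell by

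$$\delta U=-\mu_*\,\delta B_z({\bf r}),\qquad \mu_*/h=465\ {\rm Hz/mG}.\tag{5}$$

In conventional rf dressing such a field mainly displaces the resonant surface. Here it acts as a scalar potential, and $\delta B_z$ can be given any pattern of spherical harmonics on the shell. This leads to a fourth result.

**(iv) Static shims level the shell order by order in $\epsilon$.** For small $\Lambda/\hbar\nu$, the variation of the shell minimum at each nonresonant order is a polynomial on the sphere. Finitely many static multipoles cancel it. At first order, four axisymmetric multipoles suffice.

With those four shims the remaining variation is of order $\epsilon^2fR$. For a bubble 100 μm across this is about $h\times6$ Hz, compared with the $h\times100$ Hz quoted in orbit [3]. This figure is a power-counting estimate, not a bound. It grows as $R^3$, so millimeter bubbles would need higher-order shims. Shape and thickness keep relative corrections of order $\epsilon$, which is $5\times10^{-3}$ in this example.

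The scheme demands stable fields, as Table 2 shows. Constant errors can be shimmed using Eq. (5), so the listed values are limits on drift.

**Table 2. Sensitivity to field errors** at $R=50$ μm. The last column gives the error that produces $h\times10$ Hz peak to peak.

| Error | Variation of the shell minimum | Limit |
|---|---|---|
| Uniform change of $B_0$ | none; the shell moves by 0.22 μm/mG | |
| Common scaling of $G_1$ and $G_2$ | none; the shell becomes a spheroid | |
| Fractional error $s$ in $G_0$ | $-sMgR\cos\theta$ | $5\times10^{-5}$ |
| Fractional error $s$ in $G_2$ alone | $\frac12sfR\sin^2\theta\cos\theta$ | $1\times10^{-4}$ |
| Offset $d$ along $x$ of one tone's null | $\pm\frac12fd\sin\theta\cos\theta\cos\phi$ | 5 nm |

Several practical questions remain open. We have not designed electrodes or calculated inelastic collision rates at this bias field. The scattering lengths of $^{87}$Rb differ between states by a few percent, and we expect density variations of similar size. Expansion can still deplete the condensate at finite temperature [16], so a cold initial sample is needed. One possible loading route is to lower $G_0$ slightly, so that the atoms collect at the south pole. There $|0\rangle$ decouples and the trap is an ordinary two-level avoided crossing. Restoring $G_0$ would then spread the gas over the sphere.

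We have shown that magnetic fields alone can give a closed, monopole-free shell potential with spherical symmetry in terrestrial gravity. Its radius follows $\nu$ and its thickness follows $\Lambda$. Realizing it would bring vortex dynamics, superfluid transitions and expanding-universe analogs on a uniform sphere [1,2] to ground-based laboratories.

## Methods

*Level structure.—* The Zeeman energy is $\mu\,{\bf Q}\cdot{\bf B}$, where

$${\bf Q}=2{\bf S}+\eta{\bf F},\qquad \mu=\tfrac12(g_J-g_I)\mu_B,\qquad \eta=g_I\mu_B/\mu .$$

For $^{87}$Rb, $\mu/h=1.40195$ MHz/G and $\eta=-9.935\times10^{-4}$, and the hyperfine splitting is $E_{\rm hf}=h\times6834.683$ MHz [17]. With $X=2\mu B_0/E_{\rm hf}$, the Breit–Rabi energies are, up to a constant,

$$E_{F,m}=\eta\mu B_0m\pm\tfrac12E_{\rm hf}\sqrt{1+mX+X^2}.$$

The upper sign applies to $F=2$. For $m=-2$ the root is $1-X$.

Set $c=(\tfrac12-X)/\sqrt{1-X+X^2}$ and $a_\pm=\sqrt{(1\pm c)/2}$. In the basis $|m_S,m_I\rangle$,

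$$
\begin{aligned}
|+\rangle&=a_+|{\uparrow},-\tfrac32\rangle-a_-|{\downarrow},-\tfrac12\rangle,\\
|0\rangle&=a_-|{\uparrow},-\tfrac32\rangle+a_+|{\downarrow},-\tfrac12\rangle,\\
|-\rangle&=|{\downarrow},-\tfrac32\rangle .
\end{aligned}
$$

The values of $\langle Q_z\rangle$ are $c-\eta$, $-c-\eta$ and $-1-2\eta$, respectively. They are equally spaced precisely when

$$c=\frac{1+\eta}{3},\qquad X=\frac12-\frac{\sqrt3\,c}{2\sqrt{1-c^2}}=0.19416 .$$

This gives $B_0=473.3$ G. The energies $E_{F,m}/h$ are then $2755.2$, $3139.3$ and $3481.2$ MHz for $F=2$, $m=-2,-1,0$. They are $-3138.0$ and $-3481.2$ MHz for $F=1$, $m=-1,0$.

With $Q_\pm=Q_x\pm iQ_y$, the required matrix elements are

$$
\begin{aligned}
q_1&=\langle0|Q_+|-\rangle=2a_-+\eta(a_-+\sqrt3a_+)=1.153,\\
q_2&=\langle0|Q_z|+\rangle=2a_+a_-=0.943,\\
q_3&=\langle-|Q_-|+\rangle=2a_++\eta(a_+-\sqrt3a_-)=1.633 .
\end{aligned}
$$

*Dressing Hamiltonian.—* The spatial profiles in Eq. (1), apart from the bias, are the gradients of

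$$\tfrac12z^2-\tfrac14|\zeta|^2,\qquad \tfrac12\zeta^2,\qquad z\zeta,\qquad \zeta^* .$$

All four are harmonic. Retardation adds corrections of relative order $(kr)^2\le5\times10^{-5}$ for $r\le50$ μm, where $k$ is the microwave wavenumber.

Choose $\hbar\omega_1=E_0-E_-$, $\hbar\omega_2=E_0-E_+$ and $\omega_3=\omega_2-\omega_1$. Define $\mu_*=\mu(c+\eta)$, and set

$$
G_0=\frac{Mg}{\mu_*},\quad f=2c\mu G_0,\quad G_{1,2}=\frac{\sqrt2f}{\mu q_{1,2}},\quad B_3=\frac{\Delta}{\mu q_3},\quad \hbar\dot\alpha=\frac\Delta2 .
$$

The diagonal potential $Mgz+\mu G_0z\langle Q_z\rangle$ then equals $fz$, $0$ and $-fz$ for $|+\rangle$, $|0\rangle$ and $|-\rangle$.

Go to the interaction picture of the bias field, and also remove a phase $e^{-i\alpha}$ from the amplitude of $|0\rangle$. The second step adds $-\hbar\dot\alpha|0\rangle\langle0|$ to the Hamiltonian. The RWA keeps the terms that do not oscillate at Zeeman or hyperfine frequencies. The resonant couplings are $\mu q_1G_1\zeta/2$, $\mu q_2G_2\zeta/2$ and $\mu q_3B_3/2$. Adding the spatially constant scalar $\Delta/2$, we obtain, in the order $(+,0,-)$,

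$$
\mathcal H=\begin{pmatrix}
fz+\Delta/2& f\zeta^*/\sqrt2&\Delta/2\\
f\zeta/\sqrt2&0&f\zeta/\sqrt2\\
\Delta/2&f\zeta^*/\sqrt2&-fz+\Delta/2
\end{pmatrix}.
$$

Since $|+\rangle\langle+|-|-\rangle\langle-|=|o\rangle\langle e|+|e\rangle\langle o|$, this is

$$\mathcal H=f\big[(z|o\rangle+\zeta|0\rangle)\langle e|+{\rm h.c.}\big]+\Delta|e\rangle\langle e|.\tag{6}$$

The vector $z|o\rangle+\zeta|0\rangle$ has norm $r$, which gives Eq. (2).

*Shell potential.—* In the basis $(e,b)$, Eqs. (2) and (3) give

$$\mathcal H_2(t)=fr\,\sigma_x+\Lambda\cos\nu t\,\sigma_z .$$

We have dropped the scalar $\Lambda\cos\nu t$, which has zero mean and does not affect quasienergies. No angle appears in $\mathcal H_2$, which proves the isotropy in (i).

For the bound, write $\tau_z=\sigma_x$ and $\tau_x=\sigma_z$, and transform with $e^{-i\nu t\tau_z/2}$. The Hamiltonian becomes $K_0+K_1(t)$, where

$$K_0=f(r-R)\tau_z+\tfrac\Lambda2\tau_x,\qquad K_1=\tfrac\Lambda2\big(e^{2i\nu t}\tau_++{\rm h.c.}\big).$$

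It has period $T=\pi/\nu$, and $\|K_0\|=U_0$. Let $P(t)$ and $P_0(t)$ be the propagators of $K_0+K_1$ and $K_0$. We compare them by integration by parts, as in Ref. [18].

The integral $J(t)=\hbar^{-1}\int_0^tK_1\,dt'$ vanishes at $t=0$ and $t=T$, and $\|J\|\le\Lambda/2\hbar\nu$. Hence

$$P_0^\dagger(T)P(T)-1=-i\int_0^TP_0^\dagger\dot JP\,dt=-\frac1\hbar\int_0^TP_0^\dagger\big[K_0J-J(K_0+K_1)\big]P\,dt .$$

Using $\|K_1\|=\Lambda/2\le U_0$, we find

$$\|P(T)-P_0(T)\|\le\frac{3\Lambda}{2\hbar\nu}\,\frac{U_0T}{\hbar}.$$

Both matrices belong to SU(2). Write their eigenvalues as $e^{\mp iUT/\hbar}$ and $e^{\mp iU_0T/\hbar}$, with $UT/\hbar$ and $U_0T/\hbar$ in $[0,\pi]$. Two such phases differ by at most $\pi/2$ times the distance between the matrices. This proves Eq. (4).

In the original frame the quasienergies are $\hbar\nu/2\pm U$ and, for the dark state, $0$, all modulo $\hbar\nu$. For $|r-R|\le R/2$, Eqs. (3) and (4) give

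$$0.35\,\Lambda<U<0.34\,\hbar\nu ,$$

so the three branches are distinct. Moreover $U>0.17\,\hbar\nu$ at both ends of this interval, while $U(R)<0.09\,\hbar\nu$. The upper branch therefore has an interior minimum at some radius $R_*$. This completes (i).

For small $\lambda=\Lambda/\hbar\nu$ the minimum is unique and nondegenerate. To see this, put $\xi=f(r-R)/\Lambda$. The propagator is analytic in $(\lambda,\xi)$, with

$$P(T)=1-i\pi\lambda\left(\xi\tau_z+\tfrac12\tau_x\right)+O(\lambda^2).$$

Thus $\lambda^{-1}\log P(T)$ is analytic at $\lambda=0$, and $U/\Lambda\to\sqrt{\xi^2+1/4}$ with all derivatives on bounded intervals of $\xi$. Equation (4) confines the minimum to such an interval. The limiting curvature gives the value of $\omega_\perp$ in the main text.

We also need the time-averaged internal state. Let $\chi=\chi_e(r,t)|e\rangle+\chi_b(r,t)|b\rangle$ be the trapped Floquet mode, and let an overbar denote its average over a period. The Hamiltonian obeys $\sigma_x\mathcal H_2(t+\pi/\nu)\sigma_x=\mathcal H_2(t)$. Because the mode is nondegenerate, $\sigma_x\chi(t+\pi/\nu)$ equals $\chi(t)$ up to a phase. Therefore

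$$\overline{\sigma_y}=\overline{\sigma_z}=0,\qquad \overline{|\chi_e|^2}=\overline{|\chi_b|^2}=\tfrac12 .\tag{7}$$

The Hellmann–Feynman theorem for Floquet states [19] gives $f\,\overline{\sigma_x}=U'(r)$, which vanishes at $R_*$. The averaged state at $R_*$ is thus an equal mixture of $|e\rangle$ and $|b\rangle$. A static perturbation $\delta\mathcal H$ shifts the minimum along each ray, to first order, by

$$\delta U=\tfrac12\big(\langle e|\delta\mathcal H|e\rangle+\langle b|\delta\mathcal H|b\rangle\big)_{r=R_*}.\tag{8}$$

*Atomic motion.—* The Gross–Pitaevskii equation is

$$i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2M}+\mathcal H+\kappa|\Psi|^2\Big]\Psi,\qquad \kappa\ge0 .$$

Both components of $|b\rangle$ are spherical harmonics of degree one. Hence

$$\nabla^2\big(v|b\rangle\big)=\big(\nabla_r^2v-2v/r^2\big)|b\rangle,\qquad \nabla_r^2=\partial_r^2+\frac2r\partial_r .$$

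Substituting $\Psi=u|e\rangle+v|b\rangle$, whose density is $n=|u|^2+|v|^2$, gives

$$
\begin{aligned}
i\hbar\,\partial_tu&=\Big[-\frac{\hbar^2}{2M}\nabla_r^2+\Delta(t)+\kappa n\Big]u+frv,\\
i\hbar\,\partial_tv&=\Big[-\frac{\hbar^2}{2M}\nabla_r^2+\frac{\hbar^2}{Mr^2}+\kappa n\Big]v+fru .
\end{aligned}
$$

These equations are closed and contain no angles, which proves (ii).

For (iii) we make the usual adiabatic projection [20]. We write $\Psi=\psi({\bf r})\chi$, with $\psi$ supported in $|r-R|\le R/2$, and average the energy over a period. On the unit sphere,

$$\|\nabla b\|^2=2,\qquad \langle b|\nabla b\rangle=i\sin\theta\,\hat{\boldsymbol\phi},\qquad \langle e|\nabla b\rangle=0 .$$

Together with Eq. (7), these give the averaged angular gradient

$$\overline{\|\nabla\Psi\|^2}=|\nabla\psi|^2+|\psi|^2+{\rm Re}\,(\psi^*L_z\psi),\qquad L_z=-i\partial_\phi .$$

The averaged radial Berry connection depends only on $r$, so it can be absorbed in the phase of $\chi$. The energy becomes

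$$
E[\psi]=\int d^3r\Big\{\frac{\hbar^2}{2M}\Big[|\partial_r\psi|^2+\frac{\psi^*(L^2+L_z)\psi}{r^2}\Big]+W(r)|\psi|^2+\frac\kappa2|\psi|^4\Big\},
$$

where $L^2$ is minus the spherical Laplacian and

$$W=U+\frac{\hbar^2}{2M}\Big(\frac1{r^2}+\overline{\|\partial_r\chi\|^2}\Big).$$

The eigenvalues of $L^2+L_z$ are $l(l+1)+m\ge l^2$. They vanish only for $l=0$.

Now replace any $\psi$ by its root-mean-square over angles at each radius. The norm and the $W$ term do not change. The radial kinetic term and the quartic term do not increase, by the Cauchy–Schwarz inequality. The angular term drops to zero, and it was strictly positive unless $\psi$ was already independent of angle. Every minimizer at fixed atom number is therefore radial, which proves (iii).

The only angle-dependent gauge effect is the $L_z$ term. It is equivalent to a rotation at rate $\hbar/2MR^2$, or 0.15 rad/s for $R=50$ μm.

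*Corrections beyond the rotating-wave approximation.—* A static shim has the resonant part

$$\delta\mathcal H=\delta B_z\big[-\mu_*+2c\mu\,(|e\rangle\langle o|+|o\rangle\langle e|)\big].$$

The second term has zero expectation in both $|e\rangle$ and $|b\rangle$, so Eq. (8) gives Eq. (5). Every real solid harmonic $r^lY_{lm}$ is an admissible $\delta B_z$, because it is a nonzero multiple of $\partial_z(r^{l+1}Y_{l+1,m})$. Finitely many multipoles therefore reproduce any polynomial on the sphere.

To define the expansion, scale all Zeeman and hyperfine splittings and the tone frequencies as $1/\epsilon$. Hold the matrix elements, $f$, $\Lambda$ and $\nu$ fixed. Van Vleck perturbation theory [21] for the full eight-level atom then gives an effective three-level Hamiltonian

$$\mathcal H+\sum_{j\ge1}\epsilon^j\mathcal H^{(j)}({\bf r},t).$$

It is defined up to any order at which no further multiphoton resonance occurs. Each $\mathcal H^{(j)}$ is a polynomial in ${\bf r}$, since it is built from finitely many products of the fields.

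Next expand the trapped quasienergy. The branch is nondegenerate by (i), so ordinary Floquet perturbation theory applies. Direction enters its terms only through the $\mathcal H^{(j)}$, the components of $|b\rangle$, and the dark projector $1-|e\rangle\langle e|-|b\rangle\langle b|$. All of these are polynomials in $\hat{\bf r}$.

Since $U''(R_*)>0$, the minimum along each ray can be found order by order. This involves only radial derivatives and division by the constant $U''(R_*)$. The minimum value therefore has the form

$$U(R_*)+\sum_{j\ge1}\epsilon^jw_j(\hat{\bf r}),$$

with each $w_j$ a polynomial.

Suppose the orders below $j$ have been leveled. By Eq. (5), a shim of size $\epsilon^j$ can cancel $w_j$ without changing the lower orders. The shim is itself a polynomial field, so the later orders remain polynomials. Induction proves (iv) as a statement about the perturbation series. We make no claim that the series converges. Retardation corrections are also polynomial at each order and can be shimmed in the same way.

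The first correction is explicit. Let $V_\omega e^{-i\omega t}$ be the carrier components of the Zeeman energy without the bias, where $\omega=0,\pm\omega_1,\pm\omega_2,\pm\omega_3$. For states $p$ and $p'$ of the triple,

$$\epsilon\,\mathcal H^{(1)}_{p'p}=\sum_{n,\omega,\omega'}\frac{\langle p'|V_{\omega'}|n\rangle\langle n|V_\omega|p\rangle}{E_p+\hbar\omega-E_n}.$$

The sum runs over all eight levels $n$ and over frequencies with $\hbar(\omega+\omega')=E_{p'}-E_p$. Terms with zero denominator are omitted.

This matrix has degree at most two in ${\bf r}$, and its expectation in $\chi$ adds at most two more. A rotation about $z$ shifts the phases of the three tones in the ratio $2:1:-1$. That is compatible with $\omega_2=\omega_1+\omega_3$ and leaves the quasienergies unchanged. Thus $w_1$ is a polynomial of degree at most four in $\cos\theta$, and the shims $\delta B_z\propto r^lP_l(\cos\theta)$ with $l=1,\dots,4$ level it.

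One denominator is much smaller than the rest. Tone 1 lies $D/h=42.3$ MHz above the transition $|0\rangle\to|2,0\rangle$, whose matrix element is $q_4=\langle2,0|Q_+|0\rangle=1.257$. All other allowed denominators exceed $h\times340$ MHz. The resulting shift of $|0\rangle$ is $(q_4/q_1)^2f^2|\zeta|^2/2D$. With $R_*\simeq R$, Eq. (8) gives

$$\delta U=\frac{q_4^2}{4q_1^2}\,\frac{(fR)^2}{D}\,\sin^4\theta ,$$

which is the unshimmed entry in Table 1. Since $\sin^4\theta=\frac8{15}-\frac{16}{21}P_2+\frac8{35}P_4$, this term is leveled at $R=50$ μm by

$$\delta B_z=0.69\ {\rm mG}\times\Big[-\frac{16}{21}\Big(\frac rR\Big)^2P_2+\frac8{35}\Big(\frac rR\Big)^4P_4\Big].$$

*Field errors.—* A small uniform change $\delta B$ of the bias replaces $z$ by $z+\delta B/G_0$ in Eq. (6) and adds a constant. It therefore only translates the shell.

A common error in the two gradient tones replaces $\zeta$ by some function $\tilde\zeta({\bf r})$. The potential becomes $U\big(\sqrt{z^2+|\tilde\zeta|^2}\big)$, whose minimum value is unchanged.

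A fractional error $s$ in $G_0$ is a shim with $\delta B_z=sG_0z$, and Eq. (5) applies.

An error in tone 2 alone has the form $\delta\mathcal H=(f\,\delta\zeta/\sqrt2)|0\rangle\langle+|+{\rm h.c.}$ Equation (8) then gives

$$\delta U=\tfrac12f\sin\theta\cos\theta\;{\rm Re}\big(e^{-i\phi}\delta\zeta\big).$$

The same error in tone 1 gives the opposite sign. Setting $\delta\zeta=s\zeta$ or $\delta\zeta=d$ yields the last two rows of Table 2.
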